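\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\ds}{\mathsf{d}}
\newcommand{\ep}{\epsilon}
\newcommand{\ga}{\gamma}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Sym}{Sym}

\title[A short derivation of the Vlasov Hamiltonian structure]{A short derivation of the Hamiltonian structure of the Vlasov equation}
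\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Miller, Nahmod, Pavlovi\'c, Rosenzweig, and Staffilani \cite{MNPRS23} derived the Hamiltonian and the Lie--Poisson bracket of the Vlasov equation from the Newtonian $N$-body problem. We give a short, self-contained proof of their theorem. Indexing observables by sets of particles removes the combinatorial computations, and the local boundedness of derivatives removes the need for the theory of $k^\infty$-spaces. The same proof shows that the phase space of the Vlasov hierarchy is Poisson for all smooth functionals, which was left open in \cite{MNPRS23}. It also makes the BBGKY hierarchy Hamiltonian on its entire phase space, and not only on sequences of marginals.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Fix $d\ge1$ and an even potential $W\in C^\infty(\R^d)$. Write $z=(x,v)$ for a point of $Z=\R^{2d}$. The \emph{Vlasov equation}
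\begin{equation}\label{Vl}
\partial_t\ga+v\cdot\nabla_x\ga-2(\nabla W*\rho)\cdot\nabla_v\ga=0,\qquad \rho=\int\ga\,dv,
\end{equation}
is the mean-field limit of \emph{Newton's equations}
\begin{equation}\label{New}
\dot x_i=v_i,\qquad \dot v_i=-\frac2N\sum_{j=1}^N\nabla W(x_i-x_j),\qquad 1\le i\le N.
\end{equation}
One route between them passes through the $k$-particle marginals $\ga^{(k)}$, $1\le k\le N$, of a symmetric law on $Z^N$. These obey the \emph{BBGKY hierarchy}
\begin{multline}\label{BBGKY}
\partial_t\ga^{(k)}+\sum_{i\le k}v_i\cdot\nabla_{x_i}\ga^{(k)}
=\frac2N\sum_{i,j\le k}\nabla W(x_i-x_j)\cdot\nabla_{v_i}\ga^{(k)}\\
+\frac{2(N-k)}N\sum_{i\le k}\int\nabla W(x_i-x_{k+1})\cdot\nabla_{v_i}\ga^{(k+1)}\,dz_{k+1},
\end{multline}
whose last member, $k=N$, is the \emph{Liouville equation}. Sending $N\to\infty$ in the coefficients gives the \emph{Vlasov hierarchy}
\begin{equation}\label{VlH}
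\partial_t\ga^{(k)}+\sum_{i\le k}v_i\cdot\nabla_{x_i}\ga^{(k)}
=2\sum_{i\le k}\int\nabla W(x_i-x_{k+1})\cdot\nabla_{v_i}\ga^{(k+1)}\,dz_{k+1},\qquad k\ge1.
\end{equation}

The Hamiltonian form of \eqref{Vl} goes back to \cite{IT76,Mor80,Gib81,MW82}. Marsden, Morrison, and Weinstein \cite{MMW84} found a formal Lie--Poisson structure for \eqref{BBGKY} and asked for a statistical explanation of brackets such as that of \eqref{Vl}. The answer was given in \cite{MNPRS23}, following the quantum analogue \cite{MNPRS20}. We know of no other proof of that result. Our purpose is to give a simpler one.

\subsection{Informal description of main results}
The following is the main result of \cite{MNPRS23} (Theorem~1.1 there), with a stronger third part. Section~\ref{sec:blue} makes it precise.

\begin{theorem}[Informal statement]\label{main}
\leavevmode
\begin{description}
\item[Liouville] The symmetric smooth functions on $Z^N$ form a Lie algebra $\g_N$. Its dual is a Lie--Poisson space on which the Liouville equation is Hamiltonian. Sending a configuration to its symmetrized Dirac mass is a Poisson morphism $Z^N\to\g_N^*$.
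\item[BBGKY] The space $\G_N=\bigoplus_{k\le N}\g_k$ is a Lie algebra. Its dual is a Lie--Poisson space on which \eqref{BBGKY} is Hamiltonian. Taking marginals is a Poisson morphism $\g_N^*\to\G_N^*$.
\item[Vlasov hierarchy] The brackets of the $\G_N$ converge to a Lie bracket on $\G_\infty=\bigoplus_{k\ge1}\g_k$. The dual is a Lie--Poisson space, for all smooth functionals, on which \eqref{VlH} is Hamiltonian.
\item[Factorization] The map $\ga\mapsto(\ga^{\otimes k})_{k\ge1}$ is a Poisson morphism $\g_1^*\to\G_\infty^*$, and \eqref{Vl} is Hamiltonian on $\g_1^*$.
\item[Empirical measure] The map $(z_i)\mapsto\frac1N\sum_i\delta_{z_i}$ is a Poisson morphism $Z^N\to\g_1^*$.
\end{description}
Each of the four morphisms pulls the Hamiltonian of its target back to that of its source, and sends solutions to solutions.
\end{theorem}

In \cite{MNPRS23}, the space $\G_\infty^*$ receives only a weak Poisson structure, because the bracket of two arbitrary smooth functionals could not be shown to be smooth. That restriction is lifted here.

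The BBGKY part needs a comment. We treat two brackets on $\G_N$: a \emph{union bracket}, and the \emph{filtered bracket} of \cite{MMW84,MNPRS23}, which we derive from it in a few lines. The union bracket alone suffices for Theorem~\ref{main}, and its Hamilton equation is \eqref{BBGKY} on all of $\G_N^*$. The theorem also holds for the filtered bracket, with \eqref{BBGKY} read as an equation for marginals. This proviso is not stated in \cite[Theorem~2.7]{MNPRS23}, but it is necessary there (Remark~\ref{counter}).

\subsection{Method of proof}
The proof has three ingredients.

\emph{Sets of particles.} We write a hierarchy of observables as a family $(F_A)$ indexed by sets of particles, and assign the bracket of $F_A$ and $G_B$ to $A\cup B$. The Jacobi identity then comes from the associativity of unions, and all dependence on $N$ sits in one ratio of binomial coefficients. This replaces the enumeration of overlapping tuples in \cite[\S4.2]{MNPRS23}. The construction is a Lie version of the $\star$-convolution of Kondratiev and Kuna \cite{KK02}, and summation over $A$ is Lenard's $K$-transform \cite{Len75}.

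\emph{Local boundedness.} In \cite{MNPRS23}, the finite-particle Poisson structures come from a theorem of Gl\"ockner \cite{Gl09}, whose $k^\infty$ hypothesis is checked through (DF)-spaces and a theorem of Webb. The space $\G_\infty^*$ requires a separate, long computation. We use neither theorem. A hypocontinuous bilinear map is continuous when one variable stays bounded, and the derivative of a smooth functional is automatically locally bounded. Together these facts handle all the phase spaces at once. The use of hypocontinuity is Gl\"ockner's idea, the properties of derivatives that we prove are known in greater generality \cite[\S\S1--2]{Gl22}, and our check of the Jacobi identity is the usual one, as in \cite[\S2]{NST14}. What we add is that local boundedness can replace the $k^\infty$ hypothesis.

\emph{Linear functionals.} Both Poisson morphisms and Hamilton's equation can be tested on linear functionals. This is the classical argument for equivariant momentum maps \cite[Chapter~12]{MR99}; the empirical measure is known to be such a map \cite{HT09}. It makes the general vector field formulas of \cite[\S\S4.3, 5.2]{MNPRS23} unnecessary. For the factorization map it leaves a single identity between polynomial functionals, which also proves that $\G_\infty$ is a Lie algebra. The link between hierarchies and polynomial functionals is familiar in mean-field theory; see \cite{Sp81,FKS09,GMR13}.

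Beyond this we use only the textbook facts listed in Section~\ref{ssec:facts}.

\section{Blueprint of the paper}\label{sec:blue}
This section fixes notation and states Theorems~\ref{tLio}--\ref{tflow}, which together constitute Theorem~\ref{main}. The Poisson terminology is recalled in Definition~\ref{def}. All duals carry the strong topology.

\subsection{Newton and Liouville equations}
Let $[n]=\{1,\dots,n\}$. The canonical bracket on $C^\infty(Z^n)$ is
\[
\{f,g\}=\sum_{i=1}^n\big(\nabla_{x_i}f\cdot\nabla_{v_i}g-\nabla_{v_i}f\cdot\nabla_{x_i}g\big).
\]
It is a continuous Lie bracket, it commutes with permutations of the particles, and it vanishes if $f$ and $g$ depend on disjoint sets of particles. We regard a function of $z_1,\dots,z_k$ as a function on $Z^n$ for any $n\ge k$. The operator $\Sym_n$ averages over the permutations of $z_1,\dots,z_n$.

Let $\g_N\subset C^\infty(Z^N)$ be the closed subspace of symmetric functions, with $[f,g]_{\g_N}=N\{f,g\}$. Composition with $\Sym_N$ identifies $\g_N^*$ with the symmetric distributions of compact support. We equip $Z^N$ with the Poisson bracket $N\{\cdot,\cdot\}$ and define $\iota_{Lio}:Z^N\to\g_N^*$ by
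\[
\ip{f,\iota_{Lio}(z_1,\dots,z_N)}=f(z_1,\dots,z_N),\qquad f\in\g_N.
\]

\begin{theorem}\label{tLio}
The bracket of $\g_N$ is a continuous Lie bracket, $\g_N^*$ is a Lie--Poisson space, and $\iota_{Lio}$ is a Poisson morphism.
\end{theorem}

\subsection{The Lie algebra $\G_N$ and its dual}
Let $\G_N=\bigoplus_{k=1}^N\g_k$, so that $\G_N^*=\prod_{k=1}^N\g_k^*$. For $k\le n$, and with $z_A=(z_i)_{i\in A}$, define
\[
\ep_{k,n}:\g_k\to\g_n,\qquad \ep_{k,n}f=\Sym_nf=\binom nk^{-1}\sum_{A\subset[n],\ |A|=k}f(z_A).
\]
A symmetric distribution takes the same value on $f$ and $\Sym_nf$, so the transpose $\ep_{k,n}^*$ takes the $k$-particle marginal. Put $\iota_{mar}=(\ep_{k,N}^*)_{k\le N}:\g_N^*\to\G_N^*$. We call the elements of its image \emph{consistent}.

For $F=(f^{(k)})\in\G_N$ and nonempty $A\subset[N]$, set
\[
F_A=\binom N{|A|}^{-1}f^{(|A|)}(z_A)\in C^\infty(Z^N).
\]
The \emph{union bracket} is defined by
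\begin{equation}\label{union}
\big([F,G]^\cup_N\big)_C=N\sum_{A\cup B=C}\{F_A,G_B\},\qquad \emptyset\ne C\subset[N],
\end{equation}
where $A$ and $B$ are nonempty and may overlap. The \emph{filtered bracket} is the bilinear map determined, for $f\in\g_\ell$ and $g\in\g_j$, by
\begin{equation}\label{filt}
[f,g]^{\rm fil}_N=\ep_{m,N}^{-1}[\ep_{\ell,N}f,\ep_{j,N}g]_{\g_N}\in\g_m,\qquad m=\min(\ell+j-1,N).
\end{equation}

\begin{theorem}\label{tN}
Formulas \eqref{union} and \eqref{filt} each give a well-defined continuous Lie bracket on $\G_N$. For either one, $\G_N^*$ is a Lie--Poisson space and $\iota_{mar}$ is a Poisson morphism.
\end{theorem}

\subsection{The Lie algebra $\G_\infty$ and its dual}
Let $\G_\infty=\bigoplus_{k\ge1}\g_k=\bigcup_N\G_N$ be the locally convex direct sum, so that $\G_\infty^*=\prod_{k\ge1}\g_k^*$. For $f\in\g_\ell$, $g\in\g_j$, and $m=\ell+j-1$, set
\begin{equation}\label{inf}
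[f,g]_\infty=\ell j\,\Sym_m\{f(z_1,\dots,z_\ell),\,g(z_1,z_{\ell+1},\dots,z_m)\}\in\g_m,
\end{equation}
and extend bilinearly. In the notation of \cite{MNPRS23}, this is $\Sym_m(f\wedge_1g)$. Let $\A_\infty$ be the unital algebra generated by the functionals $\ip{F,\cdot}$ with $F\in\G_\infty$.

\begin{theorem}\label{tinf}
For $F,G\in\G_\infty$, both $[F,G]_N^\cup$ and $[F,G]_N^{\rm fil}$ converge in $\G_\infty$ to $[F,G]_\infty$ as $N\to\infty$. The limit is a hypocontinuous Lie bracket, and $\G_\infty^*$ is a Lie--Poisson space. The Poisson bracket restricts to a weak Poisson structure on $\A_\infty$.
\end{theorem}

\subsection{Passage to the Vlasov equation}
Define $\iota:\g_1^*\to\G_\infty^*$ and $\iota_{EM}:Z^N\to\g_1^*$ by
\[
\iota(\ga)=(\ga^{\otimes k})_{k\ge1},\qquad \iota_{EM}(z_1,\dots,z_N)=\frac1N\sum_{i=1}^N\delta_{z_i}.
\]

\begin{theorem}\label{tVl}
The maps $\iota$ and $\iota_{EM}$ are Poisson morphisms.
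\end{theorem}

Let $h=\frac12|v|^2\in\g_1$ and $w=W(x_1-x_2)\in\g_2$. Put
\[
\W_N=\Big(h,\ \frac{N-1}Nw+\frac{W(0)}N,\ 0,\dots,0\Big)\in\G_N,\qquad \W_\infty=(h,w,0,\dots)\in\G_\infty,
\]
with $\W_1=h+W(0)$. The Hamiltonians are
\begin{gather*}
\Hc_{New}=\frac1{2N}\sum_{i=1}^N|v_i|^2+\frac1{N^2}\sum_{i,j=1}^NW(x_i-x_j),\qquad
\Hc_{Vl}(\ga)=\ip{h,\ga}+\ip{w,\ga^{\otimes2}},\\
\Hc_{Lio}=\ip{\Hc_{New},\cdot},\qquad \Hc_{BBGKY}=\ip{\W_N,\cdot},\qquad \Hc_{VlH}=\ip{\W_\infty,\cdot}.
\end{gather*}
Solutions are $C^1$ curves in the relevant phase space, and derivatives in $z$ are distributional.

\begin{theorem}\label{tflow}
\leavevmode
\begin{enumerate}[(a)]
\item Newton's equations, the Liouville equation, the Vlasov hierarchy, and the Vlasov equation are equivalent to the Hamilton equations of $\Hc_{New}$, $\Hc_{Lio}$, $\Hc_{VlH}$, and $\Hc_{Vl}$, respectively.
\item For the union bracket, a curve in $\G_N^*$ solves the Hamilton equation of $\Hc_{BBGKY}$ if and only if it solves \eqref{BBGKY}. For the filtered bracket, the same holds for curves of consistent hierarchies.
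\item We have
\[
\iota_{Lio}^*\Hc_{Lio}=\iota_{EM}^*\Hc_{Vl}=\Hc_{New},\qquad \iota_{mar}^*\Hc_{BBGKY}=\Hc_{Lio},\qquad \iota^*\Hc_{VlH}=\Hc_{Vl},
\]
and each of the four maps sends solutions to solutions.
\end{enumerate}
\end{theorem}

\subsection{Organization of the paper}
Section~\ref{sec:back} constructs Lie--Poisson spaces and their morphisms. Sections~\ref{sec:N} and~\ref{sec:inf} treat finitely and infinitely many particles. Section~\ref{sec:flow} identifies the equations of motion.

\section{Background material}\label{sec:back}

\subsection{Facts from functional analysis}\label{ssec:facts}
All spaces are real, Hausdorff, and locally convex. The strong dual of $\g$ has the seminorms $p_A(\mu)=\sup_{f\in A}|\ip{f,\mu}|$, with $A\subset\g$ bounded. A \emph{Montel space} is a barrelled space whose bounded sets are relatively compact. We use the following facts \cite[Chapters~II--IV]{SW99}.

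\begin{enumerate}[(F1)]
\item Closed subspaces of $C^\infty(\R^n)$ are Montel. A locally convex direct sum of barrelled spaces is barrelled, and each of its bounded sets lies in a finite partial sum. Hence $\g_k$, $\G_N$, and $\G_\infty$ are Montel, and the last two have the strong duals stated above.
\item A Montel space is reflexive. Its weakly bounded sets are bounded, hence relatively compact. On such a set the weak and original topologies therefore agree.
\item (Banach--Steinhaus) A pointwise bounded family of continuous linear maps on a barrelled space is equicontinuous.
\end{enumerate}

As in \cite{MNPRS23}, a map $\Phi$ is \emph{smooth} if it is continuous and all its iterated directional derivatives $\ds^n\Phi[\mu](\nu_1,\dots,\nu_n)$ exist and are jointly continuous in $(\mu,\nu_1,\dots,\nu_n)$. These derivatives are symmetric and multilinear in the $\nu_i$, the chain rule holds, and continuous multilinear maps are smooth \cite{Mil84}. For compactly supported distributions, we use Fubini's theorem and differentiation under the pairing \cite[\S\S2.1, 5.1]{Hor90}.

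\subsection{Lie--Poisson spaces and their morphisms}

\begin{definition}\label{def}
A space $E$ is a \emph{Poisson vector space} if $C^\infty(E)$ carries a Lie bracket $\{\cdot,\cdot\}_E$ obeying the Leibniz rule, and each $\Gc\in C^\infty(E)$ has a smooth vector field $X_\Gc:E\to E$ with $\{\Fc,\Gc\}_E=\ds\Fc(X_\Gc)$ for all $\Fc$. The \emph{Hamilton equation} of $\Gc$ is $\dot\mu=X_\Gc(\mu)$. A \emph{Poisson morphism} is a smooth map whose pullback preserves brackets. A \emph{weak Poisson structure} \cite{NST14} is defined in the same way, with $C^\infty(E)$ replaced by a unital subalgebra whose differentials at each point separate the vectors of $E$.

If $\g$ is a reflexive Lie algebra and $\Fc\in C^\infty(\g^*)$, we regard $\ds\Fc[\mu]$ as an element of $\g$. We call $\g^*$ a \emph{Lie--Poisson space} if it is a Poisson vector space for
\[
\{\Fc,\Gc\}_{\g^*}(\mu)=\ip{[\ds\Fc[\mu],\ds\Gc[\mu]],\mu}.
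\]
\end{definition}

\begin{proposition}\label{LP}
Let $\g$ be a Montel space with a separately continuous Lie bracket. Then the bracket is hypocontinuous, that is, the maps $[f,\cdot]$, $f\in A$, are equicontinuous for each bounded $A\subset\g$. Moreover, $\g^*$ is a Lie--Poisson space, and the Hamilton equation of $\Hc$ is
\begin{equation}\label{Ham}
\frac d{dt}\ip{f,\mu}=\ip{[f,\ds\Hc[\mu]],\mu}\qquad\text{for all }f\in\g.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the coadjoint action.} For bounded $A$, the maps $[f,\cdot]$, $f\in A$, are pointwise bounded, hence equicontinuous by (F3). In particular, $[A,B]=\{[f,g]:f\in A,\ g\in B\}$ is bounded whenever $B$ is also bounded. Define $\beta:\g\times\g^*\to\g^*$ by $\ip{f,\beta(g,\mu)}=\ip{[f,g],\mu}$. For $g\in B$,
\[
p_A\big(\beta(g,\mu)-\beta(g_0,\mu_0)\big)\le p_{[A,B]}(\mu-\mu_0)+\sup_{f\in A}|\ip{[f,g-g_0],\mu_0}|.
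\]
So $\beta$ is continuous on $B\times\g^*$ for every bounded $B$. Since convergent sequences are bounded, $\beta$ is also sequentially continuous.

\emph{Step 2: derivatives are locally bounded.} Let $\Gc\in C^\infty(\g^*)$. By reflexivity, we can define $u_n:(\g^*)^{n+1}\to\g$ for $n\ge0$ by
\[
\ip{u_n(\mu;\nu_1,\dots,\nu_n),\eta}=\ds^{n+1}\Gc[\mu](\eta,\nu_1,\dots,\nu_n).
\]
The right side is jointly continuous and vanishes at $\eta=0$. Hence every point of $(\g^*)^{n+1}$ has a neighborhood $U$ such that $|\ip{u_n,\eta}|\le1$ on $U$ for all $\eta$ in some neighborhood of $0$. The latter neighborhood is absorbing, so $u_n(U)$ is weakly bounded. As $u_n$ is weakly continuous, (F2) shows that $u_n$ is locally bounded and continuous.

Along any sequence $t\to0$, the difference quotients of $u_n$ in the variable $\mu$ converge weakly to $u_{n+1}$. They form a weakly bounded set, so they converge in $\g$ by (F2). Thus $u_{n+1}$ is the directional derivative of $u_n$ in $\mu$.

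\emph{Step 3: smoothness.} Put $X_\Gc(\mu)=\beta(u_0(\mu),\mu)$. Sequential continuity of $\beta$ justifies the product rule, which gives inductively
\begin{equation}\label{dX}
\ds^nX_\Gc[\mu](\nu_1,\dots,\nu_n)=\beta\big(u_n(\mu;\nu_1,\dots,\nu_n),\mu\big)+\sum_{i=1}^n\beta\big(u_{n-1}(\mu;(\nu_j)_{j\ne i}),\nu_i\big).
\end{equation}
In each term the first argument of $\beta$ is continuous and locally bounded, so the term is continuous by Step~1. Hence $X_\Gc$ is smooth. By the chain rule, so is $\{\Fc,\Gc\}_{\g^*}(\mu)=\ds\Fc[\mu](X_\Gc(\mu))$. Pairing $\dot\mu=X_\Hc(\mu)$ with $f$ gives the equivalent form \eqref{Ham}.

\emph{Step 4: the algebraic identities.} Bilinearity, antisymmetry, and the Leibniz rule are clear. By \eqref{dX} with $n=1$ and the identity $\ip{f,\beta(g,\mu)}=-\ip{g,\beta(f,\mu)}$, we have at the point $\mu$
\[
\ds\{\Fc,\Gc\}_{\g^*}(\nu)=\ds^2\Fc(X_\Gc,\nu)-\ds^2\Gc(X_\Fc,\nu)+\ip{[\ds\Fc,\ds\Gc],\nu}.
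\]
Take $\nu=X_\Hc(\mu)$ and sum cyclically over $\Fc,\Gc,\Hc$. The second derivatives cancel by symmetry. What remains is the cyclic sum of $\ip{[[\ds\Fc,\ds\Gc],\ds\Hc],\mu}$, which is zero. This is the Jacobi identity.
\end{proof}

\begin{lemma}\label{mor}
Let $\g$ be as in Proposition~\ref{LP}, let $E$ be a Poisson vector space, and let $J:E\to\g^*$ be smooth. Write $J_f=\ip{f,J(\cdot)}$, and suppose that
\begin{equation}\label{mom}
\{J_f,J_g\}_E=J_{[f,g]}\qquad\text{for all }f,g\in\g.
\end{equation}
Then $J$ is a Poisson morphism, and it sends solutions of the Hamilton equation of $J^*\Hc$ to solutions of that of $\Hc$. This applies in particular to the transpose of a continuous homomorphism between two such Lie algebras.
\end{lemma}

\begin{proof}
A bracket on $E$ depends at a point only on the two differentials there, because $\{\Phi,\Psi\}_E=\ds\Phi(X_\Psi)=-\ds\Psi(X_\Phi)$. Fix $y\in E$, and let $f=\ds\Fc[J(y)]$ and $g=\ds\Gc[J(y)]$. At $y$, the functions $J^*\Fc,J^*\Gc$ have the same differentials as $J_f,J_g$. Therefore
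\[
\{J^*\Fc,J^*\Gc\}_E(y)=J_{[f,g]}(y)=\{\Fc,\Gc\}_{\g^*}(J(y)).
\]
If $\dot y=X_{J^*\Hc}(y)$, it follows that $\frac d{dt}J_f(y)=\{J_f,J^*\Hc\}_E(y)=\ip{[f,\ds\Hc[J(y)]],J(y)}$ for every $f\in\g$, which is \eqref{Ham}. Finally, the transpose $J$ of a continuous homomorphism $\phi$ is continuous and linear, and $J_f=\ip{\phi f,\cdot}$ satisfies \eqref{mom}.
\end{proof}

\begin{remark}
The paper \cite{MNPRS23} also records that $\g_N^*$ and $\G_N^*$ are $k^\infty$-spaces: in each finite power, a set is closed if it meets every compact set in a closed set. We do not need this. It follows from the Banach--Dieudonn\'e theorem \cite[IV.6.3]{SW99}, since these powers are strong duals of Fr\'echet--Montel spaces.
\end{remark}

\section{$N$-particle geometric structure}\label{sec:N}

\subsection{The Liouville map}

\begin{proof}[Proof of Theorem~\ref{tLio}]
The canonical bracket is continuous and commutes with permutations, so $N\{\cdot,\cdot\}$ restricts to a continuous Lie bracket on $\g_N$. Proposition~\ref{LP} applies by (F1).

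On a bounded subset of $\g_N$, the derivatives of each order are locally uniformly bounded. Taylor's formula therefore shows that $J=\iota_{Lio}$ is smooth, its $n$-th derivative at $y\in Z^N$ being $f\mapsto\ds^nf[y](y_1,\dots,y_n)$. Since $J_f=f$, condition \eqref{mom} is the definition of the bracket of $\g_N$.
\end{proof}

\subsection{The two brackets on $\G_N$}
Define the continuous linear map
\[
\iota_\ep:\G_N\to\g_N,\qquad \iota_\ep F=\sum_{k=1}^N\ep_{k,N}f^{(k)}=\sum_{\emptyset\ne A\subset[N]}F_A.
\]
Its transpose is $\iota_{mar}$. We need the following form of polarization.

\begin{lemma}\label{pol}
If $f\in\g_k$ and $\ip{f,\ga^{\otimes k}}=0$ for every finitely supported probability measure $\ga$ on $Z$, then $f=0$. Consequently, $\ep_{k,N}$ is injective.
\end{lemma}

\begin{proof}
By homogeneity, the polynomial $\ip{f,(\sum_{i\le k}t_i\delta_{z_i})^{\otimes k}}$ vanishes for $t\in(0,\infty)^k$, hence identically. Its coefficient of $t_1\cdots t_k$ is $k!f(z_1,\dots,z_k)$. The second claim follows from $\ip{\ep_{k,N}f,\ga^{\otimes N}}=\ip{f,\ga^{\otimes k}}$.
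\end{proof}

\begin{proof}[Proof of Theorem~\ref{tN}]
By Proposition~\ref{LP} and Lemma~\ref{mor}, it suffices to show that each formula defines a continuous Lie bracket for which $\iota_\ep$ is a homomorphism.

\emph{The union bracket.} The families $(F_A)$ that come from elements of $\G_N$ are exactly those with two properties: $F_A$ is a smooth function of $z_A$, and relabeling the particles by a permutation $\sigma$ turns $F_A$ into $F_{\sigma(A)}$. Indeed, such a family determines $f^{(k)}=\binom NkF_{[k]}\in\g_k$. The right side of \eqref{union} has both properties, so \eqref{union} defines a continuous antisymmetric bilinear map. Next,
\[
\big([F,[G,H]_N^\cup]_N^\cup\big)_D=N^2\sum_{A\cup B\cup C=D}\{F_A,\{G_B,H_C\}\},
\]
so the Jacobi identity follows term by term from that of the canonical bracket. Summing \eqref{union} over $C$ gives
\begin{equation}\label{hom}
\iota_\ep[F,G]_N^\cup=[\iota_\ep F,\iota_\ep G]_{\g_N}.
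\end{equation}

\emph{The filtered bracket.} Let $f\in\g_\ell$, $g\in\g_j$, and $m=\min(\ell+j-1,N)$. Taking $C=[k]$ in \eqref{union} gives
\begin{equation}\label{expl}
[f,g]_N^\cup=\sum_{k\le m}c^N_{\ell jk}\,b_k(f,g),
\end{equation}
where
\[
c^N_{\ell jk}=\frac{N\binom Nk}{\binom N\ell\binom Nj},\qquad
b_k(f,g)=\sum_{\substack{A\cup B=[k]\\|A|=\ell,\ |B|=j}}\{f(z_A),g(z_B)\}\in\g_k.
\]
Terms with $k\ge\ell+j$ are absent because disjoint $A,B$ contribute zero. Since $\Sym_N\Sym_m=\Sym_N$, we have $\ep_{m,N}\ep_{k,m}=\ep_{k,N}$. By \eqref{hom}, the element
\begin{equation}\label{expl2}
[f,g]_N^{\rm fil}:=\sum_{k\le m}c^N_{\ell jk}\,\ep_{k,m}b_k(f,g)\in\g_m
\end{equation}
is therefore mapped by $\ep_{m,N}$ to $[\ep_{\ell,N}f,\ep_{j,N}g]_{\g_N}$. It is the only such element by Lemma~\ref{pol}. So \eqref{filt} is well defined, continuous, antisymmetric, and preserved by $\iota_\ep$.

For elements of $\g_\ell,\g_j,\g_r$, the three terms of the Jacobi identity lie in the same summand $\g_n$, where $n=\min(\ell+j+r-2,N)$. Their sum is killed by $\iota_\ep$, which is injective on $\g_n$. Hence the sum is zero.
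\end{proof}

\section{$\infty$-particle geometric structure}\label{sec:inf}

\subsection{Polynomial functionals}
For $F\in\G_\infty$, define $P_F(\ga)=\ip{F,\iota(\ga)}=\sum_k\ip{f^{(k)},\ga^{\otimes k}}$.

\begin{lemma}\label{poly}
The map $\iota$ is smooth, and $\{P_F,P_G\}_{\g_1^*}=P_{[F,G]_\infty}$ for all $F,G\in\G_\infty$.
\end{lemma}

\begin{proof}
For smoothness, it suffices that each tensor product map $(\g_1^*)^k\to\g_k^*$ be continuous. Let $B\subset\g_k$ be bounded. For each integer $n\ge1$, choose $M_n\ge1$ bounding $|\partial_{z_1}^{\alpha_1}\cdots\partial_{z_k}^{\alpha_k}f|$ when $f\in B$ and all $|\alpha_i|,|z_i|\le n$. Then
\[
|\partial_{z_1}^{\alpha_1}\cdots\partial_{z_k}^{\alpha_k}f(z_1,\dots,z_k)|\le M_{n_1}\cdots M_{n_k}\qquad\text{if }f\in B\text{ and }|\alpha_i|,|z_i|\le n_i.
\]
Let $A$ be the bounded set of $a\in\g_1$ such that $|\partial^\alpha a(z)|\le M_n$ whenever $|\alpha|,|z|\le n$. Pairing $f$ with $\ga_k\in\g_1^*$ in the last variable gives a function of $k-1$ variables obeying the same estimate, with $p_A(\ga_k)$ in place of $M_{n_k}$. Repeating this yields $p_B(\ga_1\otimes\dots\otimes\ga_k)\le\prod_ip_A(\ga_i)$, as required.

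By bilinearity, it suffices to check the identity for $f\in\g_\ell$ and $g\in\g_j$. By symmetry, $\ds P_f[\ga]$ is the function $z_1\mapsto\ell\ip{f(z_1,\cdot),\ga^{\otimes(\ell-1)}}$, and similarly for $g$. With $m=\ell+j-1$, differentiation under the pairing and Fubini's theorem give
\[
\ip{\{\ds P_f[\ga],\ds P_g[\ga]\},\ga}
=\ell j\,\ip{\{f(z_1,\dots,z_\ell),g(z_1,z_{\ell+1},\dots,z_m)\},\ga^{\otimes m}},
\]
because only $z_1$ contributes to the bracket on the right. As $\ga^{\otimes m}$ is symmetric, this is $P_{[f,g]_\infty}(\ga)$.
\end{proof}

\subsection{The limit bracket}

\begin{proof}[Proof of Theorem~\ref{tinf}]
Let $f\in\g_\ell$, $g\in\g_j$, and $N\ge m=\ell+j-1$. In \eqref{expl} and \eqref{expl2}, only the coefficients depend on $N$, and
\[
c^N_{\ell jk}=\frac{\ell!\,j!}{k!}N^{k-m}\big(1+O(1/N)\big).
\]
So both brackets converge to $\frac{\ell!j!}{m!}b_m(f,g)$. The pairs $(A,B)$ in $b_m$ have $|A\cap B|=1$. They form one orbit under permutations of $[m]$, of size $m!/((\ell-1)!(j-1)!)$. Hence the limit is \eqref{inf}. General $F,G$ follow by bilinearity.

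By Lemma~\ref{poly}, the map $F\mapsto P_F$ carries $[\cdot,\cdot]_\infty$ to the Lie bracket of $C^\infty(\g_1^*)$. By Lemma~\ref{pol}, it is injective on each $\g_k$. For arguments taken from single summands, the terms of the antisymmetry identity lie in one $\g_k$, and so do those of the Jacobi identity. Both identities therefore hold in $\G_\infty$.

For fixed $G$, the map $[\cdot,G]_\infty$ is continuous on each summand, hence on $\G_\infty$. Proposition~\ref{LP} now gives hypocontinuity and the Lie--Poisson structure. Finally, the bracket of $\ip{F,\cdot}$ and $\ip{G,\cdot}$ is $\ip{[F,G]_\infty,\cdot}$, so $\A_\infty$ is closed under the bracket by the Leibniz rule. The differentials of its generators separate vectors, so it gives a weak Poisson structure.
\end{proof}

\subsection{The morphisms $\iota$ and $\iota_{EM}$}

\begin{proof}[Proof of Theorem~\ref{tVl}]
Lemma~\ref{poly} is exactly the hypothesis of Lemma~\ref{mor} for $J=\iota$. The map $\ep_{1,N}$ is a homomorphism, since
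\[
N\Big\{\frac1N\sum_if(z_i),\frac1N\sum_jg(z_j)\Big\}=\frac1N\sum_i\{f,g\}(z_i).
\]
Thus $\iota_{EM}=\ep_{1,N}^*\circ\iota_{Lio}$ is a composition of Poisson morphisms.
\end{proof}

\section{Hamiltonian flows}\label{sec:flow}
For $f\in\g_k$, define $Tf,Vf\in\g_k$ and $Rf\in\g_{k+1}$ by
\begin{gather*}
Tf=\sum_{i\le k}v_i\cdot\nabla_{x_i}f,\qquad Vf=-2\sum_{i,j\le k}\nabla W(x_i-x_j)\cdot\nabla_{v_i}f,\\
Rf=-2\Sym_{k+1}\sum_{i\le k}\nabla W(x_i-x_{k+1})\cdot\nabla_{v_i}f.
\end{gather*}
Both sides of \eqref{BBGKY} and \eqref{VlH} are symmetric distributions with compact support, so it is enough to test them on $f\in\g_k$. The two hierarchies are thus equivalent, respectively, to
\begin{align}
\frac d{dt}\ip{f,\ga^{(k)}}&=\ip{Tf+\tfrac1NVf,\ga^{(k)}}+\tfrac{N-k}N\ip{Rf,\ga^{(k+1)}},\label{wB}\\
\frac d{dt}\ip{f,\ga^{(k)}}&=\ip{Tf,\ga^{(k)}}+\ip{Rf,\ga^{(k+1)}},\label{wV}
\end{align}
for all $k$ and $f$. Terms with the factor $N-k$ are omitted when $k=N$.

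\begin{proof}[Proof of Theorem~\ref{tflow}]
(a) Since $\nabla W$ is odd, $N\{x_i,\Hc_{New}\}$ and $N\{v_i,\Hc_{New}\}$ are the right sides of \eqref{New}. For the other equations we use \eqref{Ham}.

For $f\in\g_N$ we have $[f,\Hc_{New}]_{\g_N}=Tf+\frac1NVf$. This gives \eqref{wB} with $k=N$, which is the Liouville equation.

For $f\in\g_k$, formula \eqref{inf} and the symmetry of $f$ give $[f,h]_\infty=Tf$ and $[f,w]_\infty=Rf$. This gives \eqref{wV}.

Finally, $\Hc_{Vl}=P_{\W_\infty}$ is smooth, with $\ds\Hc_{Vl}[\ga]=h+2W*\rho$. For $f\in\g_1$,
\[
\{f,h+2W*\rho\}=v\cdot\nabla_xf-2(\nabla W*\rho)\cdot\nabla_vf,
\]
so \eqref{Ham} is the weak form of \eqref{Vl}.

(b) Let $f\in\g_k$. By \eqref{expl}, $[f,h]_N^\cup=Tf$. For $N\ge2$, only two terms can contribute to $[f,w]_N^\cup$:
\[
c^N_{k,2,k}\,b_k(f,w)=\frac2{N-1}\cdot\frac12Vf,\qquad
c^N_{k,2,k+1}\,b_{k+1}(f,w)=\frac{2(N-k)}{(N-1)(k+1)}\cdot\frac{k+1}2Rf.
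\]
In the second, we grouped the pairs $(A,B)$ by the $k+1$ choices of $A$. Constants have zero bracket, so
\[
[f,\W_N]_N^\cup=Tf+\tfrac1NVf+\tfrac{N-k}NRf.
\]
This also holds for $N=1$, since $V=0$ on $\g_1$. Hence \eqref{Ham} is exactly \eqref{wB}.

By \eqref{expl2}, the filtered bracket gives the same expression, except that $Vf$ becomes $\ep_{k,k+1}Vf$ when $k<N$. On consistent hierarchies $\ip{\ep_{k,k+1}Vf,\ga^{(k+1)}}=\ip{Vf,\ga^{(k)}}$, so we again obtain \eqref{wB}.

(c) The identities for $\iota_{Lio}$, $\iota_{EM}$, and $\iota$ hold by substitution. The one for $\iota_{mar}$ follows from
\[
\iota_\ep\W_N=\frac1{2N}\sum_i|v_i|^2+\frac1{N^2}\sum_{i\ne j}W(x_i-x_j)+\frac{W(0)}N=\Hc_{New}.
\]
All four maps are Poisson morphisms, so they satisfy \eqref{mom}. By Lemma~\ref{mor} and parts (a) and (b), they send solutions to solutions.
\end{proof}

This completes the proof of Theorem~\ref{main}.

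\begin{remark}\label{counter}
For the filtered bracket, consistency cannot be dropped from part (b) if $N\ge3$ and $W$ is not constant. Choose $a\in\R^d$ with $\nabla W(a)\ne0$. For all times, let $\ga^{(2)}\in\g_2^*$ be evaluation at $((a,0),(0,0))$, and let $\ga^{(k)}=0$ for $k\ge3$. The $k=1$ equation is the same for both brackets. It is free transport with a given source, and we let $\ga^{(1)}$ be its solution by Duhamel's formula, with zero initial value.

Since $\ip{Tf,\ga^{(2)}}=0$ for all $f\in\g_2$, this smooth curve solves the Hamilton equation of the filtered bracket. However, $f=\nabla W(x_1-x_2)\cdot(v_1-v_2)\in\g_2$ gives $\ip{Vf,\ga^{(2)}}=-4|\nabla W(a)|^2\ne0$. So \eqref{wB} fails for $k=2$.
\end{remark}

\end{document}
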